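\documentclass[11pt,fleqn,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\LB}{\ensuremath{(\mathrm{LB}_\infty)}}
\newcommand{\DN}{\ensuremath{(\mathrm{DN})}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\title{Analytic Mappings on LB-spaces Without Boundedness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

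\begin{document}
\maketitle

\section*{Abstract}
We determine the LB-spaces on which analyticity can be tested on the Banach steps alone. Over $\C$, they are exactly the spaces whose strong dual is a Montel space or has Vogt's property \LB. Over $\R$, for maps into Banach spaces, the Montel alternative must be supplemented by property \DN. The results are then applied to spaces of Dirichlet series and of analytic germs.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Many infinite dimensional Lie groups are modelled on an LB-space, that is, on a Hausdorff locally convex direct limit $E=\bigcup_nE_n$ of Banach spaces $E_1\subseteq E_2\subseteq\cdots$. Call a map $f$ on an open set $U\subseteq E$ \emph{stepwise analytic} if each restriction $f|_{U\cap E_n}$ is analytic for the Banach space structure of $E_n$. This is usually what can be checked in examples, while analyticity on $E$ is what is needed.

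Dahmen \cite[Theorem A]{Dahmen} proved that a stepwise complex analytic map on an ascending union of balls is analytic if it is \emph{bounded} on each of these balls. The later extensions to locally convex steps, by Gl\"ockner \cite[Theorem 1.5]{GlL1} and by Gl\"ockner and Neeb \cite[Theorem 2.1.19]{GN}, retain a boundedness hypothesis. It is known that no such hypothesis is needed on Silva spaces, where the bonding maps are compact (see \cite{GlSurvey}). On the other hand, strict limits of infinite dimensional Banach spaces behave badly (see \cite{DM}). We find the exact dividing line. It involves two invariants of the Fr\'echet space $E'$, which are due to Vogt and are recalled in Definition~\ref{def_inv}.

\begin{theoremA}[Complex analytic mappings]
For a complex LB-space $E$, the following are equivalent:
\begin{itemize}
\item[(a)] Every stepwise complex analytic map from an open subset of $E$ to a locally convex space is complex analytic.
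\item[(b)] Every stepwise complex analytic function $E\to\C$ is continuous.
\item[(c)] $E'$ has \LB, or $E'$ is a Montel space.
\end{itemize}
\end{theoremA}

The limit $E$ is not assumed to be complete or regular. Both alternatives in (c) go beyond Banach and Silva spaces. The first contains spaces that are neither normable nor Montel (Section~\ref{sec_ex}). The second contains the strong duals of all Fr\'echet--Montel spaces. On these, Dineen \cite{Dineen} obtained analyticity of Gateaux analytic maps that are continuous on compact sets. That hypothesis is a priori stronger than ours, because a compact subset of $E$ need not be compact in any step.

For real analytic maps, a counterexample is known already on the Silva space $\R^{(\N)}$ (see \cite{GlSurvey}). The complete answer is as follows.

\begin{theoremB}[Real analytic mappings]
For a real LB-space $E$, the following are equivalent:
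\begin{itemize}
\item[(a)] Every stepwise real analytic map from an open subset of $E$ to a Banach space is real analytic.
\item[(b)] Every stepwise real analytic function $E\to\R$ is real analytic.
\item[(c)] $E'$ has \LB, or $E'$ is a Montel space with \DN.
\end{itemize}
\end{theoremB}

We make no claim about non-normable ranges in the real case. The first alternative in both theorems comes from a statement about power series. In contrast to Dahmen's criterion, it allows the radii to shrink at an arbitrary rate.

\begin{theoremC}[Power series with shrinking radii]
For a complex LB-space $E$, the following are equivalent:
\begin{itemize}
\item[(a)] If a series $\sum_kP_k$ of continuous $k$-homogeneous polynomials from $E$ to a Banach space converges uniformly on some $0$-neighborhood of each $E_n$, then it converges uniformly on a $0$-neighborhood of $E$.
\item[(b)] $E'$ has \LB.
\end{itemize}
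\end{theoremC}

Vogt's invariants have appeared in related questions. Property \DN{} governs real analytic curves in Fr\'echet spaces \cite{BoDo}, and \LB{} has been used for entire maps of bounded type \cite{HKH}. Our main tool is an iterated interpolation of the unit balls of all steps (Lemma~\ref{lem_tower}). Sufficiency of the conditions is proved in Sections~\ref{sec_complex} and~\ref{sec_real}, and necessity in Section~\ref{sec_nec}.

\section{Preliminaries and notation}

\subsection*{LB-spaces and their duals}

Throughout, $E=\bigcup_nE_n$ is an LB-space over $\K\in\{\R,\C\}$ and $B_n$ is the closed unit ball of $E_n$. After rescaling the norms, $B_n\subseteq B_{n+1}$. An absolutely convex set is a $0$-neighborhood in $E$ if and only if it absorbs every $B_n$. For a map $g$ into a normed space we write $\norm{g}_A:=\sup_{x\in A}\norm{g(x)}$.

The strong dual $E'$ is a Fr\'echet space with the increasing seminorms $\norm{\phi}_n:=\norm{\phi}_{B_n}$. Its bounded sets are the equicontinuous sets. Hence, by Grothendieck's precompactness lemma \cite[\S21.7]{Koethe}, \emph{$E'$ is a Montel space if and only if every $B_n$ is precompact in $E$.}

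\begin{definition}[Vogt \cite{Vogt77,Vogt83}]\label{def_inv}
The space $E'$ has \DN{} if there is a $p$ such that for every $q$ there are $N$ and $C$ with
\[
\norm{\phi}_q^2\le C\norm{\phi}_p\norm{\phi}_N\qquad\text{for all }\phi\in E'.
\]
It has \LB{} if for every increasing unbounded sequence of numbers $\rho_n>0$ there is a $p$ with the following property. For every $q$ there are $m\ge q$ and $C$ such that each $\phi\in E'$ satisfies
\[
\norm{\phi}_q^{1+\rho_n}\le C\norm{\phi}_n\norm{\phi}_p^{\rho_n}\qquad\text{for some }n\in\{q,\dots,m\}.
\]
\end{definition}

In \DN, the index $p$ may be replaced by any larger one. If $E$ is real, its complexification $E_\C$ is the LB-space with steps $(E_n)_\C$, normed by $\norm{x+iy}:=\sup_t\norm{x\cos t-y\sin t}_{E_n}$. Real functionals keep their norms when extended complex linearly. For real functionals $\phi_1,\phi_2$ we have
\[
\max_j\norm{\phi_j}_n\le\norm{\phi_1+i\phi_2}_n\le2\max_j\norm{\phi_j}_n .
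\]
So the Montel property, \DN{} and \LB{} pass from $E'$ to $(E_\C)'$.

\subsection*{Analytic mappings and power series}

We use the same notions of analyticity as \cite{Dahmen}. A map is complex analytic if and only if it is continuous and Gateaux analytic, i.e.\ analytic along complex lines \cite[Theorem 6.2]{BS}. A map is real analytic if it has a complex analytic extension to an open subset of $E_\C$. We need the following two results.

\begin{theorem}[{Dahmen \cite[Theorem A and Corollary 2.1]{Dahmen}}]\label{thm_dahmen}
\leavevmode
\begin{itemize}
\item[(i)] Let $\K=\C$ and $R>0$, and let $U_n$ be the open ball of radius $R$ about $0$ in $E_n$. A map from $\bigcup_nU_n$ to a locally convex space which is analytic and bounded on each $U_n$ is analytic.
\item[(ii)] A polynomial on $E$ which is continuous on each step is continuous.
\end{itemize}
\end{theorem}

For the rest of this section, $E$ is complex and $F$ is a complex Banach space.

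\begin{definition}
A formal series $\sum_{k\ge0}P_k$ of continuous $k$-homogeneous polynomials $P_k\colon E\to F$ is \emph{admissible} if
\[
\Gamma_n:=\max\Big(1,\ \sup_{k\ge1}\norm{P_k}_{B_n}^{1/k}\Big)<\infty\qquad\text{for all }n.
\]
It is \emph{convergent} if it converges to an analytic map on an open $0$-neighborhood of $E$. For $A\subseteq E$ we set
\[
\gamma(A):=\limsup_{k\to\infty}\norm{P_k}_A^{1/k},\qquad
\gamma_N(A):=\inf_{\delta>0}\gamma(A+\delta B_N),
\]
and we abbreviate $\gamma_N(z):=\gamma_N(\{z\})$.
\end{definition}

The set functions $\gamma$ and $\gamma_N$ are monotone and positively homogeneous, and $\gamma\le\gamma_N\le\gamma_{N+1}$. For an admissible series they are finite on bounded subsets of the steps. Passing to the closure does not change $\gamma$, and $\gamma(A\cup A')=\max(\gamma(A),\gamma(A'))$.

The Taylor series at any point of a stepwise analytic map into $F$ is admissible. This follows from Theorem~\ref{thm_dahmen}(ii) and the Cauchy estimates on a small ball of each step. The same holds for the complexified Taylor series of a stepwise real analytic map into a Banach space.

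\begin{lemma}\label{lem_nested}
Let $\sum_k P_k$ be admissible. Let $A_p\subseteq A_{p+1}\subseteq\cdots$, where $A_n$ is a bounded absolutely convex $0$-neighborhood in $E_n$. If $\sup_n\gamma(A_n)<\infty$, then the series is convergent.
\end{lemma}

\begin{proof}
Renorm $E_n$ by the Minkowski functional of $A_n$, and choose $R>0$ with $R\sup_n\gamma(A_n)<1$. On the open ball of radius $R$ in each step, the series converges uniformly to a bounded analytic map. Now apply Theorem~\ref{thm_dahmen}(i).
\end{proof}

\subsection*{Interpolation of convex sets}

For absolutely convex sets $A,D\subseteq E$ and $0<\theta<1$, let
\[
[A,D]_\theta:=\conv\bigcup_{0<t\le1}\big(t^{-\theta}A\cap t^{1-\theta}D\big).
\]
This set is absolutely convex and increases with $A$ and $D$. It contains $A$ if $A\subseteq D$. The construction, like the telescoping sums used below, comes from the real interpolation method of Lions and Peetre \cite{LP}.

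\begin{lemma}[Three lines estimate]\label{lem_lines}
Let $P\colon E\to F$ be a polynomial, not necessarily homogeneous, which is bounded on $A$ and on $D$. Then
\[
\norm{P}_{[A,D]_\theta}\le\norm{P}_A^{1-\theta}\norm{P}_D^{\theta}.
\]
\end{lemma}

\begin{proof}
Let $y=\sum_j\lambda_jy_j$ be a finite convex combination with $y_j\in t_j^{-\theta}A\cap t_j^{1-\theta}D$. On the strip $0\le\operatorname{Re}w\le1$, the map $G(w):=\sum_j\lambda_jt_j^{\theta-w}y_j$ is bounded and holomorphic, with values in a finite dimensional space. It maps the left boundary line into $A$ and the right one into $D$, and $G(\theta)=y$. Apply Hadamard's three lines theorem to $P\circ G$.
\end{proof}

\section{Complex analytic maps on LB-spaces}\label{sec_complex}

In this section $E$ is complex and $\sum_kP_k$ is an admissible series. The numbers $\Gamma_n$ may grow arbitrarily fast. We enlarge each ball $B_n$ in the directions of all later steps, at the price of only doubling $\Gamma_n$.

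\begin{lemma}[Iterated interpolation]\label{lem_tower}
There are numbers $2=\tau_1<\tau_2<\cdots$ tending to $\infty$ and absolutely convex sets $H_n\supseteq B_n$ such that the following hold for all $0<\eps\le1$:
\begin{itemize}
\item[(i)] $\norm{P_k}_{H_n}\le(2\Gamma_n)^k$ for all $k\ge1$.
\item[(ii)] $B_p\cap\eps^{\tau_q}H_q\subseteq\eps^{\tau_p}H_p$ whenever $p\le q$.
\item[(iii)] The $0$-neighborhood $V_n(\eps):=\conv\bigcup_{j\ge n}\eps^{\tau_j}B_j$ of $E$ satisfies
\[
B_n\cap V_n(\eps)\subseteq3\eps^{\tau_n}H_n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\tau_{n+1}\ge2\tau_n$ so large that $\theta_n:=\tau_n/\tau_{n+1}$ satisfies $(2\Gamma_{n+1})^{\theta_n}\le2$. For $n\le m$, define by downward recursion
\[
D_{m,m}:=B_m,\qquad D_{n,m}:=[B_n,D_{n+1,m}]_{\theta_n}.
\]
Downward induction gives $B_n\subseteq D_{n,m}$, and then $D_{n,m}\subseteq D_{n,m+1}$. Hence $H_n:=\bigcup_{m\ge n}D_{n,m}$ is absolutely convex and contains $B_n$.

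(i) We have $\norm{P_k}_{D_{m,m}}\le(2\Gamma_m)^k$. If $\norm{P_k}_{D_{n+1,m}}\le(2\Gamma_{n+1})^k$, then Lemma~\ref{lem_lines} yields
\[
\norm{P_k}_{D_{n,m}}\le\big(\Gamma_n^{1-\theta_n}(2\Gamma_{n+1})^{\theta_n}\big)^k\le(2\Gamma_n)^k .
\]

(ii) Taking $t=\eps^{\tau_{n+1}}$ in the definition of $D_{n,m}$, we get $B_n\cap\eps^{\tau_{n+1}}D_{n+1,m}\subseteq\eps^{\tau_n}D_{n,m}$. This proves (ii) for consecutive indices. Since $B_p\subseteq B_n$ for $n\ge p$, the general case follows by iteration.

(iii) Let $y\in B_n$ be a convex combination $\sum_{j=n}^m\lambda_jy_j$ with $y_j\in\eps^{\tau_j}B_j$. For $n\le j\le m+1$ put
\[
z_j:=\sum_{l=j}^m\lambda_ly_l,\qquad c_j:=2+\sum_{l=j}^m\lambda_l .
\]
We claim that $z_j\in c_j\eps^{\tau_j}H_j$. This is clear for $j=m+1$. Assume it for $j+1$. The tail $z_{j+1}$ is also controlled in the \emph{earlier} step $E_j$, because
\[
z_{j+1}=y-\sum_{l=n}^j\lambda_ly_l\in2B_j\subseteq c_{j+1}B_j .
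\]
By (ii), $z_{j+1}\in c_{j+1}\eps^{\tau_j}H_j$. Adding $\lambda_jy_j$ proves the claim for $j$. Finally, $z_n=y$ and $c_n=3$.
\end{proof}

\subsection*{The case of property \LB}

\begin{proposition}\label{prop_LB}
If $E'$ has \LB, then $\sum_kP_k$ converges uniformly on a $0$-neighborhood of $E$. In particular, it is convergent.
\end{proposition}

\begin{proof}
Let $p$ be given by \LB{} for $\rho_n:=\tau_n-1$. We show that the closure $\overline{H_p}$ in $E$ absorbs every $B_q$. Then $\overline{H_p}$ is a $0$-neighborhood, and by Lemma~\ref{lem_tower}(i) the series converges uniformly on $(4\Gamma_p)^{-1}\overline{H_p}$.

Fix $q\ge p$, and choose $m$ and $C\ge1$ as in Definition~\ref{def_inv}. For $0<\eps\le1$ set
\[
S(\eps):=\conv\bigcup_{n=q}^m\eps^{\tau_n}B_n\subseteq V_q(\eps)\cap\eps^2B_m .
\]
For each $\phi\in E'$ there is an $n\in\{q,\dots,m\}$ with
\[
(\eps\norm{\phi}_q)^{\tau_n}\le C\big(\eps^{\tau_n}\norm{\phi}_n\big)\norm{\phi}_p^{\tau_n-1}\le C\norm{\phi}_{B_p+S(\eps)}^{\tau_n}.
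\]
By the bipolar theorem, $\eps B_q\subseteq C\,\overline{B_p+S(\eps)}$. So, for any absolutely convex $0$-neighborhood $W$,
\[
\eps B_q\subseteq C\big(B_p+S(\eps)+(V_q(\eps)\cap\eps^2W)\big).
\]
Let $y\in B_q$. Taking $\eps=2^{-s}$ for $s=0,1,2,\dots$, we can write $y=b_s+v_s$ with
\[
b_s\in C2^sB_p,\qquad v_s\in2C2^sV_q(2^{-s})\cap C2^{-s}(B_m+W).
\]
We also have $v_s=y-b_s\in2C2^sB_q$. Thus $v_s\in6C2^{s}2^{-s\tau_q}H_q$ by Lemma~\ref{lem_tower}(iii). Using Lemma~\ref{lem_tower}(ii) and $\tau_p\ge2$, we obtain
\[
b_{s+1}-b_s=v_s-v_{s+1}\in12C2^s\big(B_p\cap2^{-s\tau_q}H_q\big)\subseteq12C2^{-s}H_p .
\]
Since $b_0\in CH_p$, summation gives $b_s\in25CH_p$ for all $s$. As $B_m$ is bounded, $v_s\in W$ for large $s$. Hence $y\in25CH_p+W$. Since $W$ was arbitrary, $B_q\subseteq25C\,\overline{H_p}$.
\end{proof}

This proves (b)$\Rightarrow$(a) in Theorem~C, because the series considered there are admissible.

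\subsection*{The Montel case}

The next result turns pointwise estimates into uniform ones, although the set in question need not be compact in any step. The compact set in the proof is built as in Grothendieck's description of compact sets by null sequences.

\begin{proposition}[A Hartogs type lemma]\label{prop_hartogs}
Assume that $E'$ is a Montel space. Let $n\le N$, and let $A$ be a closed bounded absolutely convex subset of $E_n$. Then
\[
\gamma_N(A)=\sup_{z\in A}\gamma_N(z).
\]
\end{proposition}

\begin{proof}
Only ``$\le$'' needs proof. By homogeneity, assume $2A\subseteq B_n$. Fix $c>\sup_{z\in A}\gamma_N(z)$ and $0<\theta<1$, and put $H:=H_N$. For $j\ge1$ define the decreasing sequences
\[
t_j:=(\theta4^{-j})^{1/\theta},\qquad\eta_j:=\theta2^{-j}t_j^{1-\theta}.
\]
Since $A$ is precompact in $E$, for each $\eps$ there is a finite set $\Phi\subseteq A$ with $A\subseteq\Phi+V_N(\eps)$. Differences of points of $A$ lie in $B_N$, so $A\subseteq\Phi+3\eps^{\tau_N}H$ by Lemma~\ref{lem_tower}(iii). We can therefore choose finite sets $\Phi_j\subseteq A$ with
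\[
A\subseteq\Phi_j+\eta_{j+1}H\qquad(j\ge0).
\]
Let $K$ be the closed absolutely convex hull in $E_n$ of
\[
\Phi_0\cup\bigcup_{j\ge1}2^{-j}(\Phi_j-\Phi_{j-1}).
\]
These points form a null sequence in $A$. Hence $K$ is contained in $A$ and is compact in $E_n$, thus also in $E_N$. Each $z\in K$ has a $\delta_z\in(0,1]$ with $\gamma(z+2\delta_zB_N)<c$. Cover $K$ by finitely many of the sets $z+\delta_zB_N$, and let $\delta$ be the least of their radii. Then $L:=K+\delta B_N$ satisfies $\gamma(L)<c$ and $L\subseteq2H$.

Put $J:=[L,2H]_\theta\supseteq L$. Lemmas~\ref{lem_lines} and~\ref{lem_tower}(i) give $\gamma(J)\le c^{1-\theta}(4\Gamma_N)^\theta$. Moreover,
\begin{equation}\label{eq_J}
2^jL\cap2\eta_jH=\theta2^{-j}\big(t_j^{-\theta}L\cap t_j^{1-\theta}\,2H\big)\subseteq\theta2^{-j}J .
\end{equation}
Fix $l\ge1$ with $2^l\delta\ge1$. For $x\in A$, choose $z_j\in\Phi_j$ with $x-z_j\in\eta_{j+1}H$. Then
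\[
z_j-z_{j-1}\in2^jL\cap2\eta_jH,\qquad x-z_l\in B_N\cap\eta_{l+1}H\subseteq2^lL\cap2\eta_lH .
\]
For $y\in\delta B_N$ we have $z_0+y\in L\subseteq J$. So \eqref{eq_J} yields
\[
x+y=(z_0+y)+\sum_{j=1}^l(z_j-z_{j-1})+(x-z_l)\in(1+\theta)J .
\]
Thus $\gamma_N(A)\le(1+\theta)c^{1-\theta}(4\Gamma_N)^\theta$. Letting $\theta\to0$, we get $\gamma_N(A)\le c$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem~A]
Let $f\colon U\to F$ be stepwise analytic. Each complex line lies in a step, so $f$ is Gateaux analytic and only continuity has to be shown. This can be tested in each local Banach space of $F$, so we may take $F$ to be a Banach space. After a translation, the point in question is $0$. Let $\sum_kP_k$ be the Taylor series of $f$ at $0$. It suffices to show that this series is convergent, for then its sum agrees with $f$ near $0$ by the identity theorem on complex lines.

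If $E'$ has \LB, Proposition~\ref{prop_LB} applies. Let $E'$ be a Montel space. Choose a closed absolutely convex $0$-neighborhood $V\subseteq U$ and set $A_n:=V\cap B_n$. For $z\in A_n$, the disc $\Delta:=\{\zeta z:|\zeta|\le1\}$ is a compact subset of $U\cap E_n$. So $f$ is defined and bounded on $\Delta+\delta B_n$ for some $\delta>0$, and the Cauchy estimates give $\gamma_n(z)\le1$. By Proposition~\ref{prop_hartogs}, $\gamma(A_n)\le1$ for all $n$. Lemma~\ref{lem_nested} shows that the series is convergent.
\end{proof}

\section{Real analytic maps on LB-spaces}\label{sec_real}

In this section $E$ is real. The balls $B_n$ and the seminorms $\norm{\cdot}_n$ refer to $E_\C$.

\begin{lemma}\label{lem_DN}
Let $E'$ have \DN{} with index $p$. For every $q$ there are $N\ge p$ and $C>0$ such that every continuous polynomial $P$ from $E_\C$ to a complex Banach space satisfies
\[
\norm{P}_{B_q}\le\norm{P}_{CB_p}^{1/4}\norm{P}_{CB_N}^{3/4}.
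\]
\end{lemma}

\begin{proof}
By \DN{} there are $N\ge p$ and $C_0>0$ with
\[
\norm{\phi}_q\le C_0\max\big(2^s\norm{\phi}_p,\,2^{-s}\norm{\phi}_N\big)
\]
for all $\phi\in(E_\C)'$ and $s=0,1,2,\dots$. Let $\sigma$ be a continuous seminorm on $E_\C$ with respect to which $P$ is continuous. For $\eta>0$ put $D:=B_N+\{\sigma\le\eta\}$ and $J:=[B_p,D]_{3/4}$. By the bipolar theorem, each $y\in B_q$ can be written as $y=b_s+v_s$ with $b_s\in C_02^sB_p$ and $v_s\in C_02^{-s}D$. Taking $t=4^{-s}$ in the definition of $J$, we get
\[
b_{s+1}-b_s=v_s-v_{s+1}\in3C_0\big(2^sB_p\cap2^{-s}D\big)\subseteq3C_02^{-s/2}J .
\]
Since $b_0\in C_0J$, all $b_s$ lie in $CJ$, where $C:=12C_0$. As $\sigma(y-b_s)\to0$, Lemma~\ref{lem_lines} gives $\norm{P(y)}\le\norm{P}_{CB_p}^{1/4}\norm{P}_{CD}^{3/4}$. Now let $\eta\to0$, and use that $P$ is uniformly $\sigma$-continuous on $\sigma$-bounded sets.
\end{proof}

The next proof uses Chebyshev expansions, a classical device in the theory of separately analytic functions (compare \cite{Siciak}).

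\begin{lemma}\label{lem_stable}
Let $E'$ have \DN{} with index $p$. Let $f$ be a stepwise real analytic map from an open $0$-neighborhood $U\subseteq E$ to a Banach space. Then its complexified Taylor series $\sum_kP_k$ at $0$ satisfies
\[
\gamma_q(z)=\gamma_p(z)\qquad\text{for all }z\in(E_p)_\C\text{ and }q\ge p.
\]
\end{lemma}

\begin{proof}
We first show that $h:=\sup_{q\ge p}\gamma_q(z)$ is finite. Let $f_n$ be a complex analytic extension of $f|_{U\cap E_n}$. Choose $r,M>0$ such that $rB_p\cap E\subseteq U$ and $f_p$ is defined and bounded by $M$ on $rB_p$. Write $z=z_1+iz_2$ with $z_1,z_2\in E_p$. By homogeneity we may assume $\norm{z_1}_{E_p}+\norm{z_2}_{E_p}\le r/8$.

For $x\in U$, let $Q_j(x)$ be the complexified $j$-homogeneous Taylor polynomial of $f$ at $x$. Put $x(s):=z_1\cos s_1+z_2\cos s_2$. For $\alpha\in\Z^2$, with $|\alpha|:=|\alpha_1|+|\alpha_2|$, define
\[
c_{\alpha,j}(y):=\frac1{(2\pi)^2}\int_{[0,2\pi]^2}Q_j(x(s))(y)\,e^{-i\alpha\cdot s}\,ds\qquad(y\in E_\C).
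\]
For $N\ge p$, the map $f_N$ is bounded near the compact set $x(\R^2)$. The Cauchy estimates therefore give constants $M_N,\eta_N>0$ with
\[
\norm{c_{\alpha,j}}_{B_N}\le M_N\eta_N^{-j}.
\]
In particular, $c_{\alpha,j}$ is a continuous $j$-homogeneous polynomial on $E_\C$. If $s\in\C^2$ and $|\im s_1|,|\im s_2|\le2$, then $x(s)\in\frac r2B_p$, because $\cosh2<4$. Shifting the contours of integration gives
\[
\norm{c_{\alpha,j}}_{B_p}\le M(2/r)^je^{-2|\alpha|}.
\]
Fix $q\ge p$. By these two estimates and Lemma~\ref{lem_DN}, there are $M',\eta>0$ with
\[
\norm{c_{\alpha,j}}_{B_q}\le M'\eta^{-j}e^{-|\alpha|/2}\qquad\text{for all }\alpha,j .
\]
Let $T_l$ be the Chebyshev polynomial with $T_l(\cos w)=\cos lw$. Since $|\cos w|\ge|\im w|$, we have $|T_l(a)|\le e^{l/4}$ for complex $|a|\le\frac14$. Hence, for $y\in\frac\eta2B_q$, the series
\[
G(a,b,\zeta):=\sum_{\alpha,j}c_{\alpha,j}(y)\,T_{|\alpha_1|}(a)\,T_{|\alpha_2|}(b)\,\zeta^j
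\]
is holomorphic for $|a|,|b|<\frac14$, $|\zeta|<1$. It is bounded there by a constant $M''$ independent of $y$.

The function $s\mapsto Q_j(x(s))(y)$ is even in $s_1$ and in $s_2$. So, for small real $a,b$ and small $\zeta$, Fourier inversion gives
\[
G(a,b,\zeta)=\sum_jQ_j(az_1+bz_2)(\zeta y)=f_q(az_1+bz_2+\zeta y).
\]
By the identity theorem, the outer terms also agree for small complex $a,b$. Therefore the Taylor coefficients of $\zeta\mapsto G(\zeta/4,i\zeta/4,\zeta)$ are the vectors $P_k(z/4+y)$, and these have norm at most $M''$. This shows $\gamma_q(z)\le4$. As $q$ was arbitrary, $h\le4$.

Now apply Lemma~\ref{lem_DN} to the polynomials $y\mapsto P_k(z+\delta y)$. Take $k$-th roots, and let $k\to\infty$ and then $\delta\to0$. We obtain
\[
\gamma_q(z)\le\gamma_p(z)^{1/4}\gamma_N(z)^{3/4}\le\gamma_p(z)^{1/4}h^{3/4}
\]
for every $q\ge p$. Since $h$ is finite, this forces $h\le\gamma_p(z)$.
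\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem~B]
Let $f$ be stepwise real analytic on $U$. We first show that its complexified Taylor series at any point, say at $0$, is convergent. Under \LB{} this is Proposition~\ref{prop_LB}.

So let $E'$ be a Montel space that has \DN{} with index $p$. Starting with $A_p:=B_p$, we construct closed bounded absolutely convex $0$-neighborhoods $A_n$ in $(E_n)_\C$. Given $A_n$, Proposition~\ref{prop_hartogs} and Lemma~\ref{lem_stable} (with index $n$) yield
\[
\gamma_{n+1}(A_n)=\sup_{z\in A_n}\gamma_{n+1}(z)=\sup_{z\in A_n}\gamma_n(z)\le\gamma_n(A_n)=\gamma(A_n).
\]
The last equality holds because $A_n$ absorbs $B_n$. Hence there is a $\delta>0$ with $\gamma(A_n+\delta B_{n+1})\le\gamma(A_n)+2^{-n}$. Let $A_{n+1}$ be the closure of $A_n+\delta B_{n+1}$ in $(E_{n+1})_\C$. Then $\sup_n\gamma(A_n)<\infty$, and the series is convergent by Lemma~\ref{lem_nested}.

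Thus each $a\in U$ has an open convex neighborhood $\Omega_a\subseteq E_\C$ on which the Taylor series at $a$ defines a complex analytic map $g_a$. We may take $\Omega_a$ invariant under conjugation, with $\Omega_a\cap E\subseteq U$. The identity theorem on real segments gives $g_a=f$ on $\Omega_a\cap E$. If $x+iy\in\Omega_a\cap\Omega_b$ with $x,y\in E$, then $x\in\Omega_a\cap\Omega_b$, and the identity theorem on the line $x+\C y$ gives $g_a(x+iy)=g_b(x+iy)$. So the maps $g_a$ combine to a complex analytic extension of $f$.
\end{proof}

\section{Necessity of the conditions}\label{sec_nec}

Now $E$ is real or complex. In Theorems~A and~B, the implication (a)$\Rightarrow$(b) is trivial. It remains to construct counterexamples when the conditions on $E'$ fail.

\subsection*{A Josefson--Nissenzweig sequence}

A bounded subset of a Banach space $X$ is \emph{limited} if every weak$^*$ null sequence in $X'$ tends to $0$ uniformly on it. Bounded operators preserve limited sets. An operator is \emph{limited} if the image of the unit ball is limited. We use the following facts.
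\begin{itemize}
\item[(L1)] A limited set is conditionally weakly compact, i.e.\ each of its sequences has a weak Cauchy subsequence. It is relatively weakly compact if $X$ contains no copy of $\ell^1$, and relatively compact if $X$ is reflexive \cite{BD}.
\item[(L2)] A weakly compact operator factors through a reflexive Banach space. An operator that maps the unit ball to a conditionally weakly compact set factors through a Banach space containing no copy of $\ell^1$ \cite{DFJP,Heinrich}.
\end{itemize}
They imply that \emph{a product $T_3T_2T_1$ of three limited operators is compact}. Indeed, factoring $T_3$ through a space without $\ell^1$ shows that $T_3T_2$ is weakly compact. Factoring $T_3T_2$ through a reflexive space then shows that $T_3T_2T_1$ is compact.

This observation and the next lemma belong to the circle of ideas of Lindstr\"om's characterization of Schwartz spaces \cite{Lind}, and we claim no novelty for them.

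\begin{lemma}\label{lem_JN}
If $E'$ is not a Montel space, there are an index $n_0$ and functionals $\phi_j\in E'$ with $\norm{\phi_j}_{n_0}\ge1$ and $\phi_j\to0$ pointwise on $E$.
\end{lemma}

\begin{proof}
Otherwise, every pointwise null sequence in $E'$ tends to $0$ uniformly on each $B_n$. For a continuous seminorm $\sigma$ on $E$, let $X_\sigma$ be the associated Banach space. Choose $\delta_n>0$ with $\sigma\le2^{-n}$ on $\delta_nB_n$. Let $\sigma'\ge\sigma$ be the Minkowski functional of the $0$-neighborhood $V:=\conv\bigcup_n\delta_nB_n$.

A weak$^*$ null sequence $(\chi_j)$ in $X_\sigma'$ is bounded, say by $M$. Viewed in $E'$, it satisfies $\delta_n\norm{\chi_j}_n\le2^{-n}M$, and $\norm{\chi_j}_n\to0$ for each $n$. Hence $\norm{\chi_j}_V\to0$. This means that the canonical operator $X_{\sigma'}\to X_\sigma$ is limited. Repeating the construction, we find that $X_{\sigma'''}\to X_\sigma$ is compact. So every $B_n$ is precompact for every $\sigma$, and $E'$ is a Montel space, a contradiction.
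\end{proof}

\subsection*{Failure of property \LB}

Fix a sequence $(p_j)$ of integers $\ge2$ that takes each such value infinitely often. The choice of the $\psi_j$ below follows Vogt's construction of unbounded operators on power series spaces \cite{Vogt83}. Series in high powers of a weak$^*$ null sequence are a standard source of examples in infinite dimensional holomorphy.

\begin{lemma}\label{lem_psi}
If $E'$ does not have \LB, there are positive integers $k_1<k_2<\cdots$, functionals $\psi_j\in E'$ and numbers $R_n$ such that:
\begin{itemize}
\item[(i)] $\norm{\psi_j}_n\le R_n^{k_j}$ for all $j\ge n$.
\item[(ii)] If $\phi_j\in E'$ and $\norm{\phi_j}_{n_0}\ge1$ for a fixed $n_0$ and all $j$, then
\[
\limsup_{j\to\infty}\norm{\psi_j\phi_j^{k_j}}_V=\infty
\]
for every $0$-neighborhood $V$ in $E$ (in $E_\C$, if $E$ is real).
\end{itemize}
\end{lemma}

\begin{proof}
There is a sequence $(\rho_n)$, and for each $p$ an index $q=q(p)$, with the following property. For all $m\ge q$ and $C\ge1$, some $\phi\in E'$ satisfies
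\[
\norm{\phi}_q=1,\qquad C\norm{\phi}_n\norm{\phi}_p^{\rho_n}<1\quad(q\le n\le m).
\]
Given $p\ge2$, $m\ge q$ and $k_0\ge1$, take $C:=p^{k_0\rho_q}$. The case $n=q$ gives $\norm{\phi}_p<p^{-k_0}$. Hence there is an integer $k\ge k_0$ with
\[
\norm{\phi}_p\le p^{-k},\qquad\norm{\phi}_n\le p^{2k\rho_n}\quad(n\le m).
\]
Indeed, if $\norm{\phi}_p>0$, choose $k$ with $p^{-k-1}<\norm{\phi}_p\le p^{-k}$. Otherwise any large $k$ will do.

Put $\psi:=p^k\phi$ and $R_n:=n^{1+2\rho_n}$. Then $\norm{\psi}_n\le1$ for $n\le p$, and $\norm{\psi}_n\le p^{k(1+2\rho_n)}\le R_n^k$ for $p<n\le m$. Doing this successively with $p=p_j$ and $m\ge j$, we obtain increasing $k_j$ and functionals $\psi_j$ that satisfy (i) and $\norm{\psi_j}_{q(p_j)}=p_j^{k_j}$.

For (ii), choose an absolutely convex $0$-neighborhood $W$ with $2W\subseteq V$. The mean of $\log|a+\zeta b|$ over $|\zeta|=1$ equals $\log\max(|a|,|b|)$. Averaging $\log|\psi_j\phi_j^{k_j}|$ over the circles $x+\zeta y$ with $x,y\in W$, we get
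\[
\norm{\psi_j\phi_j^{k_j}}_V\ge\norm{\psi_j}_W\norm{\phi_j}_W^{k_j}.
\]
Choose $\delta>0$ with $\delta B_{n_0}\subseteq W$, then an integer $p\ge2$ with $p\delta>1$, then $\delta'>0$ with $\delta'B_{q(p)}\subseteq W$. For the infinitely many $j$ with $p_j=p$, the right hand side is at least $\delta'(p\delta)^{k_j}$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~C]
Suppose \LB{} fails. Choose $\lambda\in E'$ and $n_0$ with $\norm{\lambda}_{n_0}\ge1$. By Lemma~\ref{lem_psi}, the series $\sum_j\psi_j\lambda^{k_j}$ converges uniformly on a small ball of each step, but on no $0$-neighborhood of $E$.
\end{proof}

\begin{proposition}\label{prop_counter}
If $E'$ is not a Montel space and does not have \LB, there is a stepwise $\K$-analytic function $f\colon E\to\K$ which is not $\K$-analytic. For $\K=\C$, it is unbounded on every $0$-neighborhood.
\end{proposition}

\begin{proof}
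With the functionals of Lemmas~\ref{lem_JN} and~\ref{lem_psi}, set
\[
f:=\sum_{j=1}^\infty\psi_j\,\phi_j^{k_j}.
\]
In the real case we consider this series on $E_\C$; it takes real values on $E$. Fix $n$ and a point $x$ of the $n$-th complex step. By the Banach--Steinhaus theorem, $\sup_j\norm{\phi_j}_n<\infty$. Since $\phi_j(x)\to0$, there is a $\delta>0$ such that $|\phi_j|\le1/(2R_n)$ on $x+\delta B_n$ for all large $j$. The series converges uniformly on this ball, so $f$ is stepwise analytic.

The terms $\psi_j\phi_j^{k_j}$ have distinct degrees and are thus homogeneous Taylor polynomials of $f$ at $0$. Suppose that $f$, or in the real case some complex analytic extension of $f$, is bounded on a balanced $0$-neighborhood. By the Cauchy estimates, these terms are uniformly bounded there. This contradicts Lemma~\ref{lem_psi}(ii).
\end{proof}

The proof of Theorem~A is now complete.

\subsection*{Failure of property \DN}

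\begin{proposition}\label{prop_counterDN}
If $E$ is real and $E'$ does not have \DN, there is a stepwise real analytic function $f\colon E\to\R$ which is not real analytic.
\end{proposition}

\begin{proof}
For each $p$ there is a $q=q(p)$ such that, for all $N\ge q$ and $C\ge1$, some $\psi\in E'$ satisfies
\begin{equation}\label{eq_notDN}
\norm{\psi}_q=1,\qquad C\norm{\psi}_p\norm{\psi}_N^p<1 .
\end{equation}
Otherwise, for some $p$ and $\theta:=p/(p+1)$, every $q$ would admit an estimate $\norm{\cdot}_q\le C\norm{\cdot}_p^{1-\theta}\norm{\cdot}_N^\theta$ with $N\ge p$. Iterating $l$ times replaces $\theta$ by $\theta^l$, and $\theta^l\le\frac12$ gives \DN.

Take $C:=e^{pk_0}$ in \eqref{eq_notDN}. Since $\norm{\psi}_N\ge1$, we get $\norm{\psi}_p<e^{-pk_0}$. So there is an integer $k\ge k_0$ with $\norm{\psi}_p\le e^{-pk}$ and $\norm{\psi}_N\le e^{k+1}$: take the largest $k$ that satisfies the first inequality, or any large $k$ if $\norm{\psi}_p=0$. We thus find $\psi_j\in E'$ and positive integers $k_j$ such that both $k_j$ and $\omega_j:=p_jk_j$ increase strictly, and
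\[
\norm{\psi_j}_{p_j}\le e^{-\omega_j},\qquad\norm{\psi_j}_{q(p_j)}=1,\qquad\norm{\psi_j}_j\le e^{k_j+1}.
\]
Choose $u\in E$ and $\lambda\in E'$ with $\lambda(u)=1$. Put $\Pi x:=x-\lambda(x)u$ and
\[
f(x):=\sum_{j=1}^\infty e^{-2k_j}\cos\big(\omega_j\lambda(x)\big)\,\psi_j(\Pi x).
\]
Let $n$ be so large that $u\in E_n$. For $j\ge n$ and $|\im t|<\frac1{2n}$ we have
\[
e^{-2k_j}|\cos\omega_jt|\,\norm{\psi_j}_n\le
\begin{cases}e^{-2k_j}&\text{if }p_j\ge n,\\ e^{1-k_j/2}&\text{if }p_j<n.\end{cases}
\]
So the series converges locally uniformly on $\{z\in(E_n)_\C:|\im\lambda(z)|<\frac1{2n}\}$, and $f$ is stepwise real analytic.

Suppose $f$ has a complex analytic extension $g$ to an open subset of $E_\C$. By compactness, $g$ is defined and bounded by some $M$ on $[0,2\pi]u+2V$, for an open absolutely convex $0$-neighborhood $V\subseteq E_\C$. Choose $r>0$ with $ru\in V$. For real $y\in V\cap\ker\lambda$, consider the $2\pi$-periodic function
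\[
t\mapsto f(tu+y)=\sum_je^{-2k_j}\psi_j(y)\cos\omega_jt .
\]
By means of $g$ and periodicity, it extends holomorphically to the strip $|\im t|<r$ with bound $M$. Estimating its Fourier coefficients gives
\[
|\psi_j(y)|\le2Me^{(2-rp_j)k_j}.
\]
Fix an integer $p\ge2$ with $rp>2$ and $u\in E_p$. The set $\Pi(B_{q(p)})$ is bounded, hence contained in $C'V$ for some $C'$. For the infinitely many $j$ with $p_j=p$ we obtain
\[
1=\norm{\psi_j}_{q(p)}\le\norm{\lambda}_{q(p)}\norm{u}_{E_p}e^{-pk_j}+2C'Me^{(2-rp)k_j}.
\]
The right hand side tends to $0$, a contradiction.
\end{proof}

If condition (c) of Theorem~B fails, then Proposition~\ref{prop_counter} or Proposition~\ref{prop_counterDN} applies. This completes the proof of Theorem~B.

\section{Examples: Dirichlet series, germs and weighted sequences}\label{sec_ex}

Let $X\ne\{0\}$ be a Banach space. The first two spaces below serve as modelling spaces of Lie groups in \cite{Dahmen}.

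\subsection*{Dirichlet series}

Let $E_n$ be the space of Dirichlet series $\sum_la_ll^{-z}$ with $a_l\in X$ and finite norm $\sum_l\norm{a_l}l^{-n}$. A functional on $E$ is a sequence $(\phi_l)$ in $X'$, and $\norm{\phi}_n=\sup_ll^n\norm{\phi_l}$. Property \DN{} holds with $p=1$ and $N=2q-1$. Property \LB{} fails: for $\rho_n=n$ and $q=p+1$, a functional supported at a single large index $l$ would have to satisfy $l^{q(1+n)}\le Cl^{qn}$.

If $\dim X<\infty$, the bonding maps are compact. Otherwise the constant series in $B_1$ form a set which is not precompact. Hence, over both fields, stepwise analyticity implies analyticity (in the sense of Theorems~A and~B) if and only if $\dim X<\infty$.

\subsection*{Analytic germs}

Let $X$ be complex, and let $E_n$ be the space of bounded analytic maps $g\colon\{\norm{x}<\frac1n\}\to X$ with $g(0)=0$. Choose $u\in X$ and $\chi\in X'$ of norm one with $\chi(u)=1$. Let $\phi_k(g)$ be the $k$-th Taylor coefficient of $\zeta\mapsto\chi(g(\zeta u))$. The Cauchy estimates and the maps $x\mapsto(n\chi(x))^ku$ show that $\norm{\phi_k}_n=n^k$. Since $(2p)^{1+n}>np^n$, property \LB{} fails for $\rho_n=n$ and $q=2p$.

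If $\dim X<\infty$, the bonding maps are compact. Otherwise $B_1$ is not precompact, since its image under $g\mapsto g'(0)u$ contains the unit ball of $X$. So on this space of germs, too, the conditions of Theorem~A hold exactly when $\dim X<\infty$.

The real analytic functions on the circle form a real Silva space. In terms of Fourier coefficients, its dual norms can be taken to be $\norm{\phi}_n=\sup_le^{-|l|/n}|\phi_l|$, and \DN{} fails for $q=2p$. Thus this space carries a stepwise real analytic function which is not real analytic.

\subsection*{Rapidly changing weights}

Let $\dim X=\infty$, and let $E_n$ be the space of sequences $(a_l)_{l\ge1}$ in $X$ with finite norm $\sum_l\norm{a_l}e^{-l^n}$. Then $\norm{\phi}_n=\sup_le^{l^n}\norm{\phi_l}$, and $E'$ is neither normable nor a Montel space. For all $q$ and $\rho>0$ we have
\[
\norm{\phi}_q^{1+\rho}\le C\norm{\phi}_{q+1}\norm{\phi}_1^\rho,\qquad\text{where }C:=\sup_le^{(1+\rho)l^q-l^{q+1}}<\infty .
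\]
Hence $E'$ has \LB, and $E$ satisfies the conditions of Theorems~A and~C if $\K=\C$, and those of Theorem~B if $\K=\R$.

Unlike a Silva space, $E$ is not the topological direct limit of its steps. To see this, choose unit vectors $u_j\in X$ at mutual distance at least $\frac12$, and place them at the index $l=1$. Choose sequences $y_{m,j}$, each supported at one index $l\ge2$, with $\norm{y_{m,j}}_{E_{m+1}}=1/j$ and $\norm{y_{m,j}}_{E_m}\ge m+j$. The set $\{u_j/m+y_{m,j}:m,j\in\N\}$ is closed in every step and does not contain $0$, but its closure in $E$ does.

\end{document}
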